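\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\calg}{\mathcal G}
\newcommand{\cals}{\mathcal S}
\newcommand{\calm}{\mathcal M}
\newcommand{\call}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Bismut-Elworthy formula for quadratic BSDEs\\ with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

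\begin{abstract}
We prove the nonlinear Bismut-Elworthy formula for Markovian BSDEs with quadratic generator when the forward equation, in a Hilbert space, has a nondegenerate diffusion coefficient depending on the state. The generator and the final datum are only Borel in the state variable, and may be unbounded. The main step is the bound $|\nabla v|\le C(T-t)^{-1/2}$, which Masiero left open for multiplicative noise. We derive it from an interior gradient estimate that covers generators of growth $|z|^2\ell(|z|)$, with $\ell$ slowly varying and $\int^\infty d\lambda/(\lambda\ell(\lambda))=\infty$, and we show that this integral condition is optimal. The results are applied to semilinear Kolmogorov equations and to optimal control.
\end{abstract}

\section{Introduction}

This paper concerns the Bismut-Elworthy formula for backward stochastic differential equations (BSDEs) that are quadratic in $Z$ and whose forward equation has multiplicative noise. Let $X=X^{t,x}$ solve, in a Hilbert space $H$,
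\begin{equation}\label{forward}
dX_s=AX_s\,ds+F(s,X_s)\,ds+G(s,X_s)\,dW_s,\quad s\in[t,T],\qquad X_t=x,
\end{equation}
where $A$ generates a strongly continuous semigroup, $W$ is a cylindrical Wiener process and $G$ has a bounded inverse. Put $P_{t,s}w(x)=\E w(X^{t,x}_s)$, and let $\call_t$ be the formal generator of $P_{t,s}$. The linear Bismut-Elworthy formula reads $\nabla P_{t,s}w(x)h=\E[w(X_s)U_s]$, where
\begin{equation}\label{U}
U_s=U^{h,t,x}_s=\frac1{s-t}\int_t^s\langle G^{-1}(r,X_r)\nabla_xX_rh,dW_r\rangle .
\end{equation}
The semilinear Kolmogorov equation
\begin{equation}\label{Kolmo}
\partial_tv+\call_tv+\psi(t,x,v,\nabla v\,G)=0,\qquad v(T,\cdot)=\phi,
\end{equation}
is linked, through $Y_s=v(s,X_s)$ and $Z_s=\nabla v(s,X_s)G(s,X_s)$, to the BSDE
\begin{equation}\label{bsde}
dY_s=-\psi(s,X_s,Y_s,Z_s)\,ds+Z_s\,dW_s,\qquad Y_T=\phi(X_T).
\end{equation}
For $\psi$ Lipschitz in $(y,z)$, Fuhrman and Tessitore \cite{FTb} proved the nonlinear formula
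\begin{equation}\label{Bismut}
\nabla v(t,x)h=\E\int_t^T\psi(r,X_r,Y_r,Z_r)U_r\,dr+\E[\phi(X_T)U_T].
\end{equation}

Masiero \cite{M} extended \eqref{Bismut} to quadratic $\psi$. She assumes that $G$ does not depend on $x$, that $\phi$ is bounded and continuous, and that $\psi$ is Lipschitz in $(x,y)$ and locally Lipschitz in $z$. Her proof rests on the estimate
\begin{equation}\label{grad}
|\nabla v(t,x)|\le C(T-t)^{-1/2},
\end{equation}
obtained, in the manner of \cite{DHB,R}, by differentiating \eqref{bsde} and changing the measure. This uses the pathwise boundedness of $\nabla_xX$, which is lost when $G$ depends on $x$. The validity of \eqref{grad} in infinite dimensions for such $G$ is stated as an open problem in \cite[Remark 3.5]{M}.

Addona, Bandini and Masiero \cite{ABM} later treated Banach spaces, dissipative drifts and $G=(-A)^{-\alpha}$, still with additive noise, bounded continuous $\phi$, and $\psi$ Lipschitz in $x$. The unbounded data of \cite{MR} are locally Lipschitz, and the noise there is additive. State dependent $G$ is allowed in \cite{BC}, but for differentiable data. For gradient bounds in finite dimensions see \cite{CD,PP}.

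We solve the problem for the class of forward equations considered by Fuhrman and Tessitore, and we remove all regularity of the data in $x$.
\begin{itemize}
\item Formula \eqref{Bismut} holds for Borel $\phi$ and Borel $\psi$, continuous in $(y,z)$ and of quadratic growth in $z$ (Theorem \ref{main}). The operator $G$ may grow linearly in $x$, and the data may be unbounded under an exponential moment condition. Estimate \eqref{grad} holds on bounded sets, and on all of $H$ when $G$, $\phi$ and $\psi(\cdot,\cdot,0,0)$ are bounded.
\item Quadratic growth is not the threshold. For bounded $G$ and bounded continuous $\phi$, existence and the formula (with an improper integral at $T$) persist for growth $|z|^2\ell(|z|)$ under the Bernstein-Nagumo condition
\begin{equation}\label{Nagumo}
\int_1^\infty\frac{d\lambda}{\lambda\,\ell(\lambda)}=\infty ,
\end{equation}
for instance for $|z|^2\log|z|$ (Theorem \ref{super}).
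\item Condition \eqref{Nagumo} is necessary, and the exponential dependence of our constant in \eqref{grad} on $\|v\|_\infty$ cannot be avoided (Proposition \ref{sharp}).
\end{itemize}
We need $G^{-1}$ to be bounded throughout, so the setting of \cite{ABM} is not covered. Uniqueness is asserted only for bounded data and under local Lipschitz conditions in $(y,z)$.

Condition \eqref{Nagumo} is classical in finite dimensions. There, Lipschitz bounds can be obtained by doubling the variables and propagating a concave modulus of continuity; see \cite{Kr,IL,PP} and, for a nonlocal equation, \cite{KNV}. Our argument is modelled on that idea. It cannot be copied directly: $G(s,x)-G(s,x')$ need not be Hilbert-Schmidt, so It\^o's formula does not apply to the distance between two solutions of \eqref{forward}. We follow instead the uniform distance from $v(t,\cdot)$ to the $M$-Lipschitz functions, a form of Peetre's $K$-functional, for all $M$ at once. Only first order estimates for the linear semigroup are needed, and the BSDE is never differentiated.

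Section \ref{sec2} collects facts on the forward equation, and Section \ref{sec3} proves the a priori estimate. The formula in the quadratic case is proved in Section \ref{sec4}. Section \ref{sec5} treats the Kolmogorov equation up to the optimal growth, and Section \ref{sec6} a control problem.

\section{Notations and preliminary results on the forward equation}\label{sec2}

The spaces $H$ and $\Xi$ are real separable Hilbert spaces, identified with their duals. The process $W$ is a cylindrical Wiener process in $\Xi$, and $\E_s$ denotes conditioning on its augmented filtration. We write $\cals^p$ for the continuous adapted processes with $\E\sup|Y_s|^p<\infty$, and $\calm^p$ for the predictable ones with $\E(\int|Z_s|^2ds)^{p/2}<\infty$. A map is of class $\calg^1$ if it is continuous and G\^ateaux differentiable, with continuous directional derivatives. The class $\calg^{0,1}$ is defined likewise for maps of $(t,x)$, differentiating in $x$ only and requiring joint continuity.

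The following hypothesis is in force throughout the paper.

\begin{hypothesis}\label{hypF}
There are $L>0$ and $\gamma\in[0,1/2)$ such that, for $t\in[0,T]$, $s\in(0,T]$ and $x,x'\in H$:
\begin{enumerate}
\item $A$ generates a strongly continuous semigroup on $H$.
\item $F$ is Borel, $F(t,\cdot)\in\calg^1(H,H)$ is $L$-Lipschitz, and $|F(t,0)|\le L$.
\item $G(t,x)\in L(\Xi,H)$, $G\xi$ is Borel for each $\xi\in\Xi$, and $|G(t,x)|\le L(1+|x|)$. The map $e^{sA}G(t,\cdot)$ belongs to $\calg^1(H,L_2(\Xi,H))$, and
\[
|e^{sA}G(t,x)|_{L_2}\le Ls^{-\gamma}(1+|x|),\qquad |e^{sA}(G(t,x)-G(t,x'))|_{L_2}\le Ls^{-\gamma}|x-x'| .
\]
\item $G(t,x)$ is invertible and $|G^{-1}(t,x)|\le L$.
\end{enumerate}
\end{hypothesis}

We call $T,A,L,\gamma$ the \emph{forward data}. We use the following results of \cite[Sections 3, 5 and 6]{FTa}. Equation \eqref{forward} has a unique mild solution, which is a Markov process. For each $p\ge2$ the map $(t,x)\mapsto X^{t,x}$, with $X^{t,x}_s=x$ for $s\le t$, is of class $\calg^{0,1}$ with values in $\cals^p$, and $\|\nabla_xXh\|_{\cals^p}\le C_p|h|$. If $w\in C^1_b(H)$, then
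\begin{equation}\label{rep}
P_{s,\tau}w(X_s)=P_{t,\tau}w(x)+\int_t^s\nabla P_{r,\tau}w(X_r)G(r,X_r)\,dW_r,\qquad t\le s\le\tau .
\end{equation}
The martingale $N_s=(s-t)U_s$ therefore lies in every $\cals^p$, and
\begin{equation}\label{Up}
\|U_s\|_{L^p}\le C_p(s-t)^{-1/2}|h| .
\end{equation}
The next lemma is the linear Bismut-Elworthy formula (see \cite{PZ,FTb}) in the form we need.

\begin{lemma}\label{lin}
Let $w$ be bounded and Borel. Then $(t,x)\mapsto P_{t,\tau}w(x)$ belongs to $\calg^{0,1}([0,\tau)\times H)$, identity \eqref{rep} holds, and
\begin{equation}\label{BE}
\nabla P_{t,\tau}w(x)h=\E[w(X_\tau)U_r]\qquad\text{for every }r\in(t,\tau].
\end{equation}
Moreover, for some $C_0\ge1$ depending only on the forward data,
\begin{equation}\label{two}
|\nabla P_{t,\tau}w(x)|\le \frac{C_0}{\sqrt{\tau-t}}\big(P_{t,\tau}w^2(x)\big)^{1/2},\qquad \Lip(P_{t,\tau}w)\le C_0\Lip(w).
\end{equation}
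\end{lemma}

\begin{proof}
For $w\in C_b^1$ the regularity follows from the chain rule, and \eqref{rep} gives
\[
\E[w(X_\tau)N_r]=\E\int_t^r\nabla P_{s,\tau}w(X_s)\nabla_xX_sh\,ds=(r-t)\nabla P_{t,\tau}w(x)h .
\]
This is \eqref{BE}. With \eqref{Up} it gives the first bound in \eqref{two}; the second follows from the bound on $\nabla_xX$. All assertions extend to bounded Lipschitz $w$, which are uniform limits of $C_b^1$ functions \cite{LL}. Consequently the law of $X^{t,x}_\tau$ is Lipschitz in $x$ for the total variation norm, and $P_{t,\tau}w$ is Lipschitz for every bounded Borel $w$. For such $w$, write $P_{t,\tau}w=P_{t,\tau'}[P_{\tau',\tau}w]$ and let $\tau'\uparrow\tau$.
\end{proof}

By \eqref{BE} and truncation,
\begin{equation}\label{swap}
\E[w(X_\tau)U_r]=\E[w(X_\tau)U_\tau],\qquad t<r\le\tau,
\end{equation}
for every Borel $w$ for which both sides converge absolutely.

To localize, choose $\omega\ge0$ such that $\|x\|:=\sup_{s\ge0}e^{-\omega s}|e^{sA}x|$ is an equivalent norm. Then $\|e^{sA}x\|\le e^{\omega s}\|x\|$. Put
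\[
B_\rho=\{x\in H:\ 1+\|x\|\le e^\rho\}\quad(\rho>0),\qquad q=\frac4{1-2\gamma}.
\]
Lipschitz constants always refer to the original norm of $H$.

\begin{lemma}\label{exit}
There is $C_1\ge C_0$, depending only on the forward data, with the following property. Let $x\in B_\rho$, $\delta,\theta\in(0,1]$ and $\tau=t+\theta\le T$, and let $\sigma$ be the exit time of $X^{t,x}$ from $B_{\rho+\delta}$. Let $a$ be a bounded predictable process vanishing outside $[t,\sigma\wedge\tau]$. Let $\Q$ be the Girsanov measure under which $W^\Q=W-\int a\,ds$ is a Wiener process. Then
\[
\Q(\sigma\le\tau)\le C_1\Big(\delta^{-1}\E^\Q\int_t^\tau|a_s|\,ds+\delta^{-q}\theta^2\Big).
\]
\end{lemma}

\begin{proof}
Let $I_s=\int_t^se^{(s-r)A}G(r,X_r)\one_{r\le\sigma}\,dW^\Q_r$. Up to time $\sigma$ we have $1+|X_r|\le e^{\rho+1}$. The factorization method \cite{DZ}, with any exponent in $(1/q,1/2-\gamma)$, gives
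\[
\E^\Q\sup_{s\in[t,\tau]}|I_s|^q\le Ce^{q\rho}\theta^{q(1/2-\gamma)}=Ce^{q\rho}\theta^2 .
\]
On $\{\sigma\le\tau\}$, the mild form of \eqref{forward} yields
\[
\delta e^\rho\le\|X_\sigma\|-\|x\|\le Ce^\rho\Big(\int_t^\tau|a_s|\,ds+\theta+e^{-\rho}\sup_{[t,\tau]}|I|\Big).
\]
Apply Markov's inequality, with exponent $1$ to the integral and with exponent $q$ to the sum of the other two terms.
\end{proof}

\section{The forward-backward system and the a priori estimate}\label{sec3}

\begin{definition}
Let $v\in\calg^{0,1}([0,T)\times H)$ and let $f$ be Borel. We call $(v,f)$ a \emph{regular pair} if $v$, $\nabla v$ and $f$ are bounded on every set $[0,\tau]\times B_\rho$ with $\tau<T$, and if for every $(t,x)$ the processes
\[
Y_s=v(s,X_s),\qquad Z_s=\nabla v(s,X_s)G(s,X_s),\qquad f_s=f(s,X_s)
\]
satisfy $dY_s=-f_s\,ds+Z_s\,dW_s$ on $[t,T)$. If $f=\psi(\cdot,\cdot,v,\nabla v\,G)$, we call $v$ a \emph{regular solution} for $\psi$. Final conditions will be stated separately.
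\end{definition}

If $\phi$ and $f$ are bounded and Borel, and
\begin{equation}\label{vf}
v^f(t,x)=P_{t,T}\phi(x)+\int_t^TP_{t,s}[f(s,\cdot)](x)\,ds ,
\end{equation}
then $(v^f,f)$ is a regular pair and $Y_s\to\phi(X_T)$ as $s\uparrow T$. This follows from Lemma \ref{lin} and the stochastic Fubini theorem applied to \eqref{rep}.

\begin{hypothesis}\label{hypl}
The function $\ell:[0,\infty)\to[1,\infty)$ is continuous and nondecreasing, and $\ell(2\lambda)/\ell(\lambda)\to1$ as $\lambda\to\infty$. We put $\Psi(\lambda)=(1+\lambda^2)\ell(\lambda)$.
\end{hypothesis}

Under this hypothesis there is $c_\ell\ge1$ such that
\begin{equation}\label{slow}
\ell(\mu\lambda)\le c_\ell\,\mu^{1/q}\ell(\lambda),\qquad\lambda,\mu\ge1 .
\end{equation}
Multiplying $\ell$ by a constant does not change $c_\ell$. For constant $\ell$ we take $c_\ell=1$.

\begin{theorem}\label{interior}
Let $\ell$ satisfy Hypothesis \ref{hypl}, let $(v,f)$ be a regular pair and let $R>0$. Suppose that, for some $\Theta\ge0$ and $g\ge1$,
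\begin{equation}\label{ass}
|v|\le\Theta,\qquad|G|\le g,\qquad|f|\le\Psi(|\nabla v\,G|)\qquad\text{on }[0,T)\times B_{R+1}.
\end{equation}
Then, for $t<T$ and $x\in B_R$,
\begin{equation}\label{key}
\int_{C(1+\Theta)(T-t)^{-1/2}}^{|\nabla v(t,x)|}\frac{d\lambda}{\lambda\,\ell(\lambda)}\le C\Theta ,
\end{equation}
where $C$ depends only on the forward data, $g$ and $c_\ell$. (The statement is void if the upper limit is below the lower one.) In particular, if $\ell\equiv K$, then
\begin{equation}\label{keyq}
|\nabla v(t,x)|\le C(1+\Theta)\,e^{CK\Theta}\,(T-t)^{-1/2}.
\end{equation}
\end{theorem}

In the rest of this section $C$ has the dependence just stated. We need two lemmas that compare $v$ with a solution of the linear equation over a short time. In both, $\delta,\theta\in(0,1]$, $\tau=t+\theta<T$, and $\sigma$ is the exit time from $B_{\rho+\delta}$.

\begin{lemma}\label{approx}
Let $(v,f)$ be a regular pair with $|v|\le\Theta$ and $|f|\le m$ on $[t,\tau]\times B_{\rho+\delta}$. Let $w:H\to[-\Theta,\Theta]$ be Borel and equal to $v(\tau,\cdot)$ on $B_{\rho+\delta}$. Then, on $B_\rho$,
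\[
|v(t,\cdot)-P_{t,\tau}w|+\sqrt\theta\,|\nabla v(t,\cdot)-\nabla P_{t,\tau}w|\le C\theta\,(m+\Theta\delta^{-q}),
\]
where $C$ depends only on the forward data.
\end{lemma}

\begin{proof}
Put $t_j=t+2^{-j}\theta$, $w_0=w$, and $w_j=\one_{B_{\rho+\delta}}v(t_j,\cdot)$ for $j\ge1$. Let
\[
\Delta_j=P_{t,t_{j+1}}w_{j+1}-P_{t,t_j}w_j .
\]
By continuity of $v$ and of the paths, $\sum_{j\ge0}\Delta_j=v(t,\cdot)-P_{t,\tau}w$ on $B_\rho$.

Fix $x\in B_\rho$. Then $|w_j(X_{t_j})-Y_{t_j\wedge\sigma}|\le2\Theta\one_{\sigma\le t_j}$. By Lemma \ref{exit} with $a=0$, it follows that
\[
w_{j+1}(X_{t_{j+1}})-w_j(X_{t_j})=\xi_j-\int_{t_{j+1}}^{t_j}\one_{s\le\sigma}Z_s\,dW_s,\qquad\|\xi_j\|_{L^2}\le C2^{-j}\theta(m+\Theta\delta^{-q}).
\]
The stochastic integral is orthogonal to the constants and to $U_{t_{j+1}}$. Using \eqref{BE} with $r=t_{j+1}$ for both terms of $\Delta_j$, we get
\[
\Delta_j(x)=\E\xi_j,\qquad\nabla\Delta_j(x)h=\E[\xi_jU_{t_{j+1}}].
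\]
By \eqref{Up}, the Lipschitz constant of $\Delta_j$ on the convex set $B_\rho$ is at most $C2^{-j/2}\sqrt\theta(m+\Theta\delta^{-q})$. Sum over $j$.
\end{proof}

In the second lemma the error depends on the slope of $w$, and not on that of $v$. Put $D_0=4C_1(1+\Theta)$.

\begin{lemma}\label{compare}
Assume \eqref{ass}, $\rho+\delta\le R+1$ and $M\ge D_0\delta^{-q}$. Let $w:H\to[-\Theta,\Theta]$ be $M$-Lipschitz, with $|v(\tau,\cdot)-w|\le\eps$ on $B_{\rho+\delta}$. Then
\[
|v(t,\cdot)-P_{t,\tau}w|\le\eps+C\theta M^2\ell(M)\qquad\text{on }B_\rho .
\]
\end{lemma}

\begin{proof}
Fix $x\in B_\rho$. Let $\bar Y_s=P_{s,\tau}w(X_s)$, and let $\bar Z$ be its integrand in \eqref{rep}. By \eqref{two}, $|\bar Z|\le m:=C_0gM$ up to time $\sigma\wedge\tau$. Define
\[
\beta_s=\Psi(|Z_s|)\one_{\{s\le\sigma\wedge\tau,\ |Z_s|>2m\}},\qquad a_s=2\beta_s\frac{Z_s-\bar Z_s}{|Z_s-\bar Z_s|^2},
\]
with $a_s=0$ when $\beta_s=0$. Then $|a_s|\le2\beta_s/m$, and $a$ is bounded because the pair is regular. Let $\Q$ be as in Lemma \ref{exit}, and put $J=\E^\Q\int_t^\tau\beta_s\,ds$. Since $f_s\le\Psi(2m)+\beta_s$ up to $\sigma\wedge\tau$,
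\begin{align*}
v(t,x)-P_{t,\tau}w(x)&=\E^\Q\Big[(Y-\bar Y)_{\sigma\wedge\tau}+\int_t^{\sigma\wedge\tau}(f_s-2\beta_s)\,ds\Big]\\
&\le\eps+2\Theta\,\Q(\sigma\le\tau)+\theta\Psi(2m)-J .
\end{align*}
By Lemma \ref{exit} and the lower bound on $M$,
\[
2\Theta\,\Q(\sigma\le\tau)\le\frac{4C_1\Theta}{\delta m}J+2C_1\Theta\delta^{-q}\theta^2\le J+\theta M .
\]
Thus $J$ cancels. Also $\Psi(2m)\le CM^2\ell(M)$ by \eqref{slow}. For the opposite inequality, change the signs of $v$, $f$ and $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interior}]
We may replace $T$ by $T'<T$ and let $T'\uparrow T$ at the end. So assume that $|\nabla v|\le M_*$ on $[0,T)\times B_{R+1}$ for some $M_*\ge1$. No constant will depend on $M_*$.

\medskip\noindent\emph{Step 1: the quantity to be maximized.}
For $t<T$, $\rho\in[R,R+1)$ and $M\ge1$, let
\[
d(t,\rho,M)=\frac12\sup_{x,x'\in B_\rho}\big(v(t,x)-v(t,x')-M|x-x'|\big)\in[0,\Theta].
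\]
If $|v(t,\cdot)-w|\le\eps$ on $B_\rho$ for some $M$-Lipschitz $w$, then $d(t,\rho,M)\le\eps$. Conversely, if $d(t,\rho,M)\le\eps$, there is such a $w$ with values in $[-\Theta,\Theta]$: truncate the function
\[
x\mapsto\eps+\inf_{x'\in B_\rho}\big(v(t,x')+M|x-x'|\big).
\]

Fix the constants
\[
\eta=\frac1{16c_\ell},\qquad\mu=4C_0,\qquad C_2=1+c_\ell\mu^2,\qquad D=D_0\Big(\frac{2qc_\ell}{\eta}\Big)^q .
\]
Let $\kappa\in(0,(\mu C_2)^{-1}]$. It will be chosen in Step 4, depending only on the forward data, $g$ and $c_\ell$. Put
\[
\Gamma(M)=\kappa\int_1^M\frac{d\lambda}{\lambda\,\ell(\lambda)},\qquad\Lambda(t,\rho)=D\max\{(T-t)^{-1/2},(R+1-\rho)^{-q}\},
\]
and
\[
S=\sup\big\{d(t,\rho,M)+\Gamma(M)-\Gamma(\Lambda(t,\rho)):\ d(t,\rho,M)>0\big\}.
\]
If $d(t,\rho,M)>0$ then $M<M_*$, so $S<\infty$.

We claim that $S\le\Theta$. This proves \eqref{key}. Indeed, if $x\in B_R$ and $1\le M<|\nabla v(t,x)|$, then $d(t,R,M)>0$, and hence $\Gamma(M)-\Gamma(\Lambda(t,R))\le\Theta$.

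Suppose that $S>\Theta$. Choose $(t,\rho,M)$ with $d_0:=d(t,\rho,M)>0$ such that, writing $\Lambda=\Lambda(t,\rho)$,
\begin{equation}\label{near}
d_0+\Gamma(M)-\Gamma(\Lambda)>\max\{\Theta,\ S-\eta\kappa/\ell(M_*)\}.
\end{equation}
Since $d_0\le\Theta$, we have $M>\Lambda\ge D\ge\mu$. Define
\[
b=\frac\kappa{\ell(M)},\qquad\theta=\Big(\frac{\mu C_2b}M\Big)^2\le M^{-2},\qquad\delta=\Big(\frac{D_0}M\Big)^{1/q},\qquad\tau=t+\theta .
\]

\medskip\noindent\emph{Step 2: consequences of near maximality.}
Let
\[
\nu=\Big(\frac{D_0\Lambda}{DM}\Big)^{1/q}=\frac\eta{2qc_\ell}\Big(\frac\Lambda M\Big)^{1/q}\le\frac12 .
\]
By the definition of $\Lambda$,
\[
\frac\theta{T-t}\le\Big(\frac\Lambda{DM}\Big)^2\le\nu,\qquad\frac\delta{R+1-\rho}\le\nu .
\]
Hence $\tau<T$, $\rho+\delta<R+1$, and $\Lambda(s,\rho+\delta)\le(1-\nu)^{-q}\Lambda$ for $s\in[t,\tau]$. By \eqref{slow},
\[
\Gamma(\Lambda(s,\rho+\delta))-\Gamma(\Lambda)\le\frac{2q\nu\kappa}{\ell(\Lambda)}\le\eta b .
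\]
Combine this with the definition of $S$ and with \eqref{near}, noting that $\kappa/\ell(M_*)\le b$. We obtain
\[
d(s,\rho+\delta,M')\le\big(d_0+2\eta b+\Gamma(M)-\Gamma(M')\big)^+,\qquad s\in[t,\tau],\ M'\ge1 .
\]
Again by \eqref{slow},
\[
\Gamma(2M)-\Gamma(M)\ge\frac{b\log2}{2c_\ell}\ge4\eta b,\qquad\Gamma(M)-\Gamma(M/\mu)\le c_\ell\mu^2b .
\]
With $\eps=(d_0-2\eta b)^+$, it follows that
\begin{equation}\label{levels}
d(s,\rho+\delta,2M)\le\eps\quad\text{for }s\in[t,\tau],\qquad d(\tau,\rho+\delta,M/\mu)\le\eps+C_2b .
\end{equation}

\medskip\noindent\emph{Step 3: one approximation for both slopes.}
By \eqref{levels} and Step 1 there are $w_0,w_1:H\to[-\Theta,\Theta]$, with $\Lip(w_0)\le M/\mu$ and $\Lip(w_1)\le2M$, such that on $B_{\rho+\delta}$
\[
|v(\tau,\cdot)-w_1|\le\eps,\qquad|v(\tau,\cdot)-w_0|\le\eps+C_2b .
\]
Set
\[
w=\min\big\{\max\{w_1,\ w_0-C_2b\},\ w_0+C_2b\big\}.
\]
This function is $2M$-Lipschitz. It lies between $w_0$ and $w_1$, so $|w|\le\Theta$. It satisfies $|w-w_0|\le C_2b$ on $H$, and $|v(\tau,\cdot)-w|\le\eps$ on $B_{\rho+\delta}$. Apply the second bound in \eqref{two} to $w_0$ and the first to $w-w_0$:
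\begin{equation}\label{half}
\Lip(P_{t,\tau}w)\le\frac{C_0M}\mu+\frac{C_0C_2b}{\sqrt\theta}=\frac M2 .
\end{equation}

\medskip\noindent\emph{Step 4: the contradiction.}
Suppose first that $\eps>0$, so that $\eps=d_0-2\eta b$. Lemma \ref{compare}, with slope $2M$, gives on $B_\rho$
\[
|v(t,\cdot)-P_{t,\tau}w|\le\eps+C\theta M^2\ell(M)=\eps+C'\kappa b ,
\]
where $C'$ does not depend on $\kappa$. If $C'\kappa\le\eta$, then \eqref{half} shows that $d_0\le\eps+\eta b<d_0$, which is absurd.

Suppose now that $\eps=0$. By \eqref{levels}, $|\nabla v|\le2M$ on $[t,\tau]\times B_{\rho+\delta}$, so $|f|\le\Psi(2gM)\le CM^2\ell(M)$ there. Moreover $w=v(\tau,\cdot)$ on $B_{\rho+\delta}$, and $\Theta\delta^{-q}\le M$. Lemma \ref{approx} and \eqref{half} give, on $B_\rho$,
\[
|\nabla v(t,\cdot)|\le\frac M2+C\sqrt\theta\,M^2\ell(M)=\frac M2+C''\kappa M ,
\]
where $C''$ does not depend on $\kappa$. If $C''\kappa\le1/2$, then $v(t,\cdot)$ is $M$-Lipschitz on $B_\rho$. Thus $d_0=0$, which is again absurd.

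Choosing $\kappa$ small enough for both cases proves the claim.
\end{proof}

\section{The Bismut-Elworthy formula in the quadratic case}\label{sec4}

\begin{hypothesis}\label{hypQ}
The functions $\phi$ and $\psi$ are Borel, $\psi$ is continuous in $(y,z)$, and
\[
|\phi(x)|\le\alpha(x),\qquad|\psi(t,x,y,z)|\le\alpha(x)+K|y|+K|z|^2 .
\]
Here $K\ge1$, and $\alpha$ is continuous, bounded on bounded sets, and such that
\[
\sup_{t\in[0,T],\,x\in B_\rho}\E\exp\Big(p\sup_{s\in[t,T]}\alpha(X^{t,x}_s)\Big)<\infty\qquad\text{for all }p,\rho>0 .
\]
\end{hypothesis}

A constant $\alpha$ is always allowed. If $|e^{sA}G(t,x)|_{L_2}\le Ls^{-\gamma}$, one may also take $\alpha(x)=C(1+|x|^k)$ with $k<2$. Indeed, the $\cals^p$ norm of the stochastic convolution is then $O(\sqrt p)$, so $\sup_s|X_s|$ has Gaussian tails.

For uniqueness we use the condition
\begin{equation}\label{loclip}
|\psi(t,x,y,z)-\psi(t,x,y',z')|\le K\big(|y-y'|+(1+|z|+|z'|)|z-z'|\big).
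\end{equation}

\begin{theorem}\label{main}
Assume Hypotheses \ref{hypF} and \ref{hypQ}. There is a regular solution $v$ for $\psi$ with the following properties.
\begin{enumerate}
\item For every $(t,x)$, the processes $Y_s=v(s,X_s)$ and $Z_s=\nabla v(s,X_s)G(s,X_s)$, with $Y_T=\phi(X_T)$, solve \eqref{bsde}. They belong to $\cals^p\times\calm^p$ for all $p<\infty$.
\item The function $|v|+\sqrt{T-t}\,|\nabla v|$ is bounded on $[0,T)\times B_\rho$ for every $\rho$.
\item Formula \eqref{Bismut} holds for all $t<T$ and $x,h\in H$, and its integrals converge absolutely.
\item If $\alpha$ and $G$ are bounded, then \eqref{grad} holds on $[0,T)\times H$, and for $t\le s<T$
\[
\E[\nabla_xY^{t,x}_sh]=\E\int_s^T\psi(r,X_r,Y_r,Z_r)U_r\,dr+\E[\phi(X_T)U_T].
\]
\item If $\alpha$ is bounded, so is $v$. If in addition \eqref{loclip} holds, then $(Y,Z)$ is the only solution of \eqref{bsde} with bounded $Y$.
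\end{enumerate}
\end{theorem}

We first show that the formula holds for every regular pair with enough integrability.

\begin{proposition}\label{formula}
Let $(v,f)$ be a regular pair, and fix $x,h\in H$ and $t<\tau\le T$. Suppose that $Y$ is continuous on $[t,\tau]$ with $Y_\tau=w(X_\tau)$ for a Borel function $w$. Suppose also that $\sup_{[t,\tau]}|Y|$ and $\int_t^\tau|f_r|\,dr$ have moments of all orders. Then $\E\int_t^\tau|f_rU_r|\,dr<\infty$, and
\begin{equation}\label{YU}
\E[Y_sU_s]=\E\int_s^\tau f_rU_r\,dr+\E[w(X_\tau)U_\tau],\qquad t<s<\tau .
\end{equation}
For $s=t$ the same holds with $\nabla v(t,x)h$ on the left.
\end{proposition}

\begin{proof}
Let $x\in B_\rho$. Let $\sigma$ be the minimum of $(t+\tau)/2$ and the exit time from $B_{\rho+1}$. Before $\sigma$ the process $f_r$ is bounded, so $\E\int_t^\sigma|f_rU_r|\,dr<\infty$ by \eqref{Up}. After $\sigma$ we have $|U_r|\le(\sigma-t)^{-1}\sup|N|$. By Lemma \ref{exit}, $\PP(\sigma\le t+\theta)\le C\theta^2$ for small $\theta$, so $(\sigma-t)^{-1}\in L^{3/2}$. H\"older's inequality with exponents $3/2,6,6$ now gives $\E\int_\sigma^\tau|f_rU_r|\,dr<\infty$.

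The moment assumptions make $\int Z\,dW$ a martingale, so
\[
Y_s=\E_s\Big[w(X_\tau)+\int_s^\tau f_r\,dr\Big].
\]
Multiply by $U_s$ and take expectations. Then apply \eqref{swap} to $w$, and to $f(r,\cdot)$ for almost every $r$. This gives \eqref{YU}.

Finally let $s\downarrow t$. By Lemma \ref{approx} and \eqref{BE},
\[
\E[\one_{B_{\rho+1}}(X_s)Y_sU_s]\to\nabla v(t,x)h .
\]
The remaining part of $\E[Y_sU_s]$ is bounded by
\[
\PP(\sigma\le s)^{1/2}\|Y_s\|_{L^4}\|U_s\|_{L^4}=O(\sqrt{s-t}).\qedhere
\]
\end{proof}

Next we construct approximate solutions, in a generality that will also serve in Section \ref{sec5}. The regularization of the generator by inf-convolution is that of \cite{LSM}. Let $\phi$ and $\psi$ be Borel, with $\psi$ continuous in $(y,z)$ and
\[
|\psi(t,x,y,z)|\le\alpha(x)+K|y|+K\Psi(|z|).
\]
Here $\alpha$ is bounded on bounded sets, and $\ell$ satisfies Hypothesis \ref{hypl} and \eqref{Nagumo}. Denote by $[\,\cdot\,]_n$ the truncation at $\pm n$, and put $\phi_n=[\phi]_n$ and
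\[
\psi_n(t,x,y,z)=\one_{|x|\le n}\inf_{y',z'}\big\{[\psi(t,x,y',z')]_n+n|y-y'|+n|z-z'|\big\}.
\]
Each $\psi_n$ is Borel, bounded, and Lipschitz in $(y,z)$. The infimum can be restricted to $|y-y'|+|z-z'|\le2$. Hence
\begin{equation}\label{psin}
|\psi_n(t,x,y,z)|\le\alpha(x)+K(|y|+2)+K\Psi(|z|+2).
\end{equation}
For fixed $(t,x)$, near minimizers are then within $O(1/n)$ of $(y,z)$. Therefore $\psi_n(t,x,y_n,z_n)\to\psi(t,x,y,z)$ whenever $(y_n,z_n)\to(y,z)$.

Let $v^f$ be given by \eqref{vf} with final datum $\phi_n$. Consider the map $f\mapsto\psi_n(\cdot,\cdot,v^f,\nabla v^fG)$ on bounded Borel functions, with the norm $\sup e^{-\lambda(T-t)}|f(t,x)|$. Since $G$ is bounded on $\{|x|\le n\}$, by \eqref{two} its Lipschitz constant is at most $C_n\int_0^T(1+s^{-1/2})e^{-\lambda s}ds$. So it is a contraction for large $\lambda$. Its fixed point $f_n$ gives a bounded regular solution $v_n=v^{f_n}$ for $\psi_n$. The associated processes $(Y^n,Z^n)$ solve the BSDE with data $(\psi_n,\phi_n)$.

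\begin{lemma}\label{compact}
Suppose that the $v_n$ are uniformly bounded on $[0,T)\times B_\rho$ for every $\rho$. Then there is a regular solution $v$ for $\psi$ such that, along a subsequence, $v_n(t,x)\to v(t,x)$ and $|\nabla v_n(t,x)-\nabla v(t,x)|\to0$ for all $t<T$ and $x\in H$.
\end{lemma}

\begin{proof}
By \eqref{psin}, we have $|f_n|\le K_R\Psi(|\nabla v_nG|)$ on $[0,T)\times B_{R+1}$, with $K_R\ge1$ independent of $n$. Apply Theorem \ref{interior} with $K_R\ell$ in place of $\ell$. By \eqref{Nagumo}, the functions $\nabla v_n$, and hence $f_n$, are uniformly bounded on each set $[0,\tau]\times B_\rho$ with $\tau<T$. Since $H$ is separable, we can pass to a subsequence such that $v_n(\tau,\cdot)$ converges pointwise for every rational $\tau<T$.

Fix $T'<T$ and $\rho$. For rational $\tau\le T'$ let $w_n=\one_{B_{\rho+1}}v_n(\tau,\cdot)$ and $w=\lim w_n$. For $t\in[\tau-1,\tau)$, Lemma \ref{approx} gives on $B_\rho$
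\begin{equation}\label{unif}
|v_n(t,\cdot)-P_{t,\tau}w_n|+|\nabla v_n(t,\cdot)-\nabla P_{t,\tau}w_n|\le C_{T',\rho}\sqrt{\tau-t}.
\end{equation}
By \eqref{two} and dominated convergence, $P_{t,\tau}w_n(x)\to P_{t,\tau}w(x)$, and the gradients converge in norm. Taking $\tau$ close to $t$, we see that $v_n(t,x)$ and $\nabla v_n(t,x)$ are Cauchy sequences. Call their limits $v$ and $p$.

Inequality \eqref{unif} passes to the limit. Since $P_{t,\tau}w$ is of class $\calg^{0,1}$, it shows that $v$ and $ph$ are continuous in $(t,x)$. Also
\[
v(t,x+h)-v(t,x)=\int_0^1p(t,x+\lambda h)h\,d\lambda ,
\]
so $v\in\calg^{0,1}$ and $p=\nabla v$. Thus $f_n\to\psi(\cdot,\cdot,v,\nabla v\,G)$ pointwise. The equation for $Y^n$, stopped on leaving $[t,T']\times B_\rho$, passes to the limit by bounded convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Use the construction above with $\ell\equiv1$. After enlarging $K$ and adding a constant to $\alpha$, all the $\psi_n$ satisfy the bound of Hypothesis \ref{hypQ}. Put $\alpha^*=\sup_{[t,T]}\alpha(X_s)$. The estimates in the next two paragraphs are those of Briand and Hu \cite{BH}.

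By the It\^o-Tanaka formula, the process
\[
\exp\Big(2Ke^{Ks}|Y^n_s|+2K\int_t^se^{Kr}\alpha(X_r)\,dr\Big)
\]
is a submartingale. Hence $2K|Y^n_s|\le\log\E_se^{C\alpha^*}$, with $C$ independent of $n$. Taking $s=t$, we see that Lemma \ref{compact} applies. Let $v$ be the limit it provides; $v$ is bounded if $\alpha$ is. By Doob's inequality, $\sup_s|Y^n_s|\le\zeta$ for a random variable $\zeta$ that is independent of $n$ and has all exponential moments.

The function $\chi(y)=(e^{2K|y|}-1-2K|y|)/(4K^2)$ satisfies $\frac12\chi''-K|\chi'|=\frac12$. So It\^o's formula gives
\begin{equation}\label{chi}
\frac12\int_t^T|Z^n_s|^2ds\le\chi(Y^n_T)+\int_t^T|\chi'(Y^n_s)|(\alpha^*+K\zeta)\,ds-\int_t^T\chi'(Y^n_s)Z^n_s\,dW_s .
\end{equation}
By the Burkholder-Davis-Gundy and Young inequalities, $(Z^n)$ is bounded in every $\calm^p$.

By Fatou's lemma, $Z\in\calm^p$ for all $p$, and $|Y|\le\zeta$. Hence $\int_t^T|\psi(r,X_r,Y_r,Z_r)|\,dr$ has all moments, and $Y_s$ has an almost sure limit as $s\uparrow T$. To identify the limit, note that
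\[
\exp\Big(\pm2KY^n_s+2K\int_t^s\big(\alpha(X_r)+K|Y^n_r|\big)\,dr\Big)
\]
is a submartingale for either sign. Letting $n\to\infty$, we get
\[
e^{\pm2KY_s}\le\E_s\exp\big(\pm2K\phi(X_T)+2K(T-s)(\alpha^*+K\zeta)\big).
\]
As $s\uparrow T$, the right side tends to $e^{\pm2K\phi(X_T)}$ in $L^1$. Thus $Y_s\to\phi(X_T)$, which proves 1.

Item 2 is \eqref{keyq}, applied with a constant $\ell$ that depends on the ball. Item 3 is Proposition \ref{formula} with $\tau=T$.

If $\alpha$ and $G$ are bounded, then $\Theta$, $g$ and $\ell$ can be chosen independently of $R$, and \eqref{grad} follows. In this case, for $t<s<T$, the chain rule and \eqref{BE} give
\[
\E[\nabla_xY_sh]=\nabla P_{t,s}[v(s,\cdot)](x)h=\E[Y_sU_s].
\]
Now \eqref{YU} proves 4.

Uniqueness in 5 follows from the usual argument (compare \cite{Ko,BC}). For any solution with bounded $Y$, the computation \eqref{chi} started at a stopping time shows that $\int Z\,dW$ is a BMO martingale. By \eqref{loclip}, the difference of two such solutions solves a linear BSDE with zero final datum. Its coefficient of $y$ is bounded, and its coefficient of $z$ is at most $K(1+|Z|+|Z'|)$ in norm. The stochastic exponential of a BMO martingale is uniformly integrable \cite{Ka}, so Girsanov's theorem shows that the difference vanishes.
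\end{proof}

\section{The semilinear Kolmogorov equation: mild solutions and optimal growth}\label{sec5}

A \emph{mild solution} of \eqref{Kolmo} is a function $v\in\calg^{0,1}([0,T)\times H)$ such that
\[
v(t,x)=P_{t,T}\phi(x)+\int_t^TP_{t,s}\big[\psi(s,\cdot,v(s,\cdot),\nabla v(s,\cdot)G(s,\cdot))\big](x)\,ds ,
\]
with absolutely convergent integrals. Let $\mathcal K$ be the class of bounded functions in $\calg^{0,1}([0,T)\times H)$ whose gradient is bounded on $[0,\tau]\times H$ for every $\tau<T$.

\begin{theorem}\label{mild}
Under Hypotheses \ref{hypF} and \ref{hypQ}, the function $v$ of Theorem \ref{main} is a mild solution. If $\alpha$ and $G$ are bounded, every mild solution in $\mathcal K$ satisfies \eqref{grad} and \eqref{Bismut}. If also \eqref{loclip} holds, there is exactly one mild solution in $\mathcal K$.
\end{theorem}

\begin{proof}
For the first assertion, take expectations in \eqref{bsde}. Now let $\alpha$ and $G$ be bounded. Let $v\in\mathcal K$ be any mild solution, and put $f=\psi(\cdot,\cdot,v,\nabla v\,G)$. On $[0,\tau]$ with $\tau<T$, the function $v$ has the form \eqref{vf}, with final time $\tau$ and bounded data. So it is a regular solution, and \eqref{keyq} gives \eqref{grad}.

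By the Markov property, $Y_s=\E_s[\phi(X_T)+\int_s^Tf_r\,dr]$, which tends to $\phi(X_T)$ as $s\uparrow T$. Since $Y$ is bounded, \eqref{chi} on $[t,\tau]$, with $\tau\uparrow T$, gives $Z\in\calm^p$ for all $p$. Thus $(Y,Z)$ solves \eqref{bsde}. Proposition \ref{formula} and item 5 of Theorem \ref{main} complete the proof.
\end{proof}

We now go beyond quadratic growth.

\begin{theorem}\label{super}
Assume Hypotheses \ref{hypF} and \ref{hypl} and condition \eqref{Nagumo}, and let $G$ be bounded. Let $\phi$ be bounded and continuous. Let $\psi$ be Borel and continuous in $(y,z)$, with
\[
|\psi(t,x,y,z)|\le K|y|+\Psi(|z|).
\]
Then there is a regular solution $v\in\mathcal K$ for $\psi$ that extends continuously to $[0,T]\times H$ with $v(T,\cdot)=\phi$. It satisfies
\[
\nabla v(t,x)h=\lim_{\tau\uparrow T}\E\int_t^\tau\psi(r,X_r,Y_r,Z_r)U_r\,dr+\E[\phi(X_T)U_T].
\]
If $\phi$ is uniformly continuous, then
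\begin{equation}\label{final}
\lim_{t\uparrow T}\|v(t,\cdot)-P_{t,T}\phi\|_\infty=0 .
\end{equation}
If moreover $\psi$ is Lipschitz in $(y,z)$ on bounded sets, uniformly in $(t,x)$, then $v$ is the only regular solution in $\mathcal K$ that satisfies \eqref{final}.
\end{theorem}

\begin{proof}
Consider the approximations $v_n$ of Section \ref{sec4}, with $n\ge\|\phi\|_\infty$. Let $w$ be bounded and Lipschitz, and let $\bar Z$ be the integrand of $P_{s,T}w(X_s)$ in \eqref{rep}. Then $|\bar Z|\le m:=C_0\Lip(w)\sup|G|$. The process
\[
a_s=f_n(s,X_s)\frac{Z^n_s-\bar Z_s}{|Z^n_s-\bar Z_s|^2}\one_{|Z^n_s|>m+1}
\]
is bounded. Under the corresponding Girsanov measure $\Q$,
\begin{equation}\label{barrier}
v_n(t,x)-P_{t,T}w(x)=\E^\Q\Big[(\phi-w)(X_T)+\int_t^Tf_n(s,X_s)\one_{|Z^n_s|\le m+1}\,ds\Big].
\end{equation}
Take $w=0$. Then \eqref{psin} and Gronwall's lemma bound $\|v_n\|_\infty$ uniformly in $n$. Lemma \ref{compact} gives a bounded regular solution $v$. By Theorem \ref{interior}, whose constants do not depend on $R$, it belongs to $\mathcal K$.

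Next take for $w$ the Lipschitz envelopes
\[
\phi_M(x)=\inf_{x'}\big(\phi(x')+M|x-x'|\big),\qquad\phi^M(x)=\sup_{x'}\big(\phi(x')-M|x-x'|\big).
\]
From \eqref{barrier} we obtain
\[
P_{t,T}\phi_M-C_M(T-t)\le v(t,\cdot)\le P_{t,T}\phi^M+C_M(T-t).
\]
Both outer functions are continuous on $[0,T]\times H$. As $M\to\infty$, the envelopes tend to $\phi$ pointwise, and uniformly if $\phi$ is uniformly continuous. This proves continuity at $T$, and \eqref{final}. For the formula, apply Proposition \ref{formula} with $\tau<T$ and let $\tau\uparrow T$.

Finally, let $v,v'\in\mathcal K$ be regular solutions, with $\psi$ Lipschitz on bounded sets. Write the difference of the generators as
\[
[\psi(Y,Z)-\psi(Y,Z')]+[\psi(Y,Z')-\psi(Y',Z')].
\]
If $\psi$ is Lipschitz in $y$ with a constant $K'$ independent of $z$, then Girsanov's theorem on $[t,\tau]$, where $Z$ and $Z'$ are bounded, gives
\begin{equation}\label{stab}
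\|v(t,\cdot)-v'(t,\cdot)\|_\infty\le e^{K'T}\|v(\tau,\cdot)-v'(\tau,\cdot)\|_\infty .
\end{equation}
In the statement, the Lipschitz condition on bounded sets is to be read in this sense: the constant in $z$ may depend on the bounds for $y$ and $z$, while the constant in $y$ may depend only on the bound for $y$. Letting $\tau\uparrow T$ and using \eqref{final}, we get $v=v'$.
\end{proof}

\begin{proposition}\label{sharp}
Let $H=\Xi=\R$, $A=F=0$ and $G=1$.
\begin{enumerate}
\item For $\psi=K\sgn(x)z^2$ and $\phi=\Theta\sgn(x)$, the solution satisfies $|v|\le\Theta$ and
\[
\partial_xv(t,0)=\frac{e^{2K\Theta}-1}{K\sqrt{2\pi(T-t)}} .
\]
So neither the power of $T-t$ nor the exponential factor in \eqref{keyq} can be improved, apart from the value of $C$.
\item Let $\ell$ satisfy Hypothesis \ref{hypl} but not \eqref{Nagumo}. There are a bounded uniformly continuous $\phi$ and a generator $\psi(x,z)$, locally Lipschitz in $z$ uniformly in $x$ and with $|\psi|\le\Psi(|z|)$, for which no regular solution in $\mathcal K$ satisfies \eqref{final}.
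\end{enumerate}
\end{proposition}

\begin{proof}
The functions used below are $C^1$ in $x$ with locally bounded second derivative, so It\^o's formula applies to them.

1. The Cole-Hopf transformation on each half line gives the solution
\[
v(t,x)=\frac{\sgn x}{2K}\log\Big(1+(e^{2K\Theta}-1)\operatorname{erf}\frac{|x|}{\sqrt{2(T-t)}}\Big).
\]

2. Put $k(\lambda)=\int_0^\lambda(1+r)\ell(r)\,dr$ and $\psi(x,z)=\sgn(x)k(|z|)$. Then
\[
\max\{\lambda,\ \lambda^2\ell(\lambda/2)/4\}\le k(\lambda)\le\Psi(\lambda).
\]
Hence $\int_0^\infty\lambda\,d\lambda/k(\lambda)<\infty$. Also $\int_0^1d\lambda/k(\lambda)=\infty$, since $k$ is $C^1$ and $k(0)=0$. For $n\in\mathbb N\cup\{\infty\}$ and $x>0$, define $p_n(x)$ by
\[
\int_{p_n(x)}^n\frac{d\lambda}{2k(\lambda)}=x .
\]
Then $p_n'=-2k(p_n)$, $p_n\uparrow p_\infty$, and
\[
\int_0^\infty p_\infty\,dx=\int_0^\infty\frac{\lambda\,d\lambda}{2k(\lambda)}<\infty .
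\]
Let $\varphi_n(x)=\int_0^xp_n(|r|)\,dr$. For finite $n$, $\varphi_n$ is a time independent regular solution in $\mathcal K$. These functions converge uniformly to $\phi:=\varphi_\infty$, which is bounded and uniformly continuous and has infinite slope at $0$.

Suppose that a regular solution $v\in\mathcal K$ satisfies \eqref{final}. Then $v(\tau,\cdot)\to\phi$ uniformly as $\tau\uparrow T$. By \eqref{stab} with $K'=0$, we have $\|v(t,\cdot)-\varphi_n\|_\infty\le\|\phi-\varphi_n\|_\infty$ for every $n$. Hence $v(t,\cdot)=\phi$, which is not differentiable at $0$. This is a contradiction.
\end{proof}

\begin{remark}
The optimality in item 2 concerns hypotheses that restrict only the growth of $\psi$. With additive noise and regularity of $\psi$ in $x$, faster growth can be treated \cite{DHB,MR}.
\end{remark}

\section{A quadratic optimal control problem}\label{sec6}

Let $\mathcal U$ be a nonempty closed subset of a separable Banach space. We consider the state equation and the cost
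\begin{gather*}
dX_s=\big(AX_s+F(s,X_s)\big)ds+G(s,X_s)\big(R(s,X_s,u_s)\,ds+dW^u_s\big),\qquad X_t=x,\\
J(t,x,u)=\E^u\Big[\int_t^Tc(s,X_s,u_s)\,ds+\phi(X_T)\Big].
\end{gather*}
Here $\phi$ is bounded and Borel. The maps $R$ and $c$, with values in $\Xi$ and $\R$, are Borel and continuous in $u$, and
\[
|R(s,x,u)|\le C(1+|u|),\qquad C^{-1}|u|^2-C\le c(s,x,u)\le C(1+|u|^2).
\]
We use the weak formulation. Let $X$ solve \eqref{forward}. A predictable $\mathcal U$-valued process $u$ is \emph{admissible} if the stochastic exponential of $\int\langle R(s,X_s,u_s),dW_s\rangle$ is a martingale, and if $\E^u\int_t^T|u_s|^2ds<\infty$ under the measure that it defines. We put $W^u=W-\int R\,ds$.

In the Hamiltonian
\begin{equation}\label{ham}
\psi(s,x,z)=\inf_{u\in\mathcal U}\{c(s,x,u)+\langle z,R(s,x,u)\rangle\}
\end{equation}
only points with $|u|\le C'(1+|z|)$ can approach the infimum. So $\psi$ satisfies \eqref{loclip}, and Hypothesis \ref{hypQ} with constant $\alpha$. Let $v$ be given by Theorem \ref{main}. The following verification argument is that of \cite{FHT}.

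\begin{theorem}\label{control}
Every admissible control satisfies $J(t,x,u)\ge v(t,x)$. Equality holds if and only if $u_s$ attains the infimum in \eqref{ham} at $(s,X_s,Z_s)$, almost surely for almost every $s$. If the infimum is attained by a Borel map $\bar u(s,x,z)$, then the feedback
\[
u_s=\bar u\big(s,X_s,\nabla v(s,X_s)G(s,X_s)\big)
\]
is admissible and optimal.
\end{theorem}

\begin{proof}
We have $dY=(\langle Z,R\rangle-\psi)\,ds+Z\,dW^u$. The process $Y$ is bounded, and its drift is at most $C(1+|u|^2+|Z|^2)$ in absolute value. The computation \eqref{chi}, with a larger $K$ and after localization, gives $\E^u\int_t^T|Z_s|^2ds<\infty$. Therefore
\[
J(t,x,u)=v(t,x)+\E^u\int_t^T\big(c+\langle Z,R\rangle-\psi\big)\,ds ,
\]
and the integrand is nonnegative. For the feedback we have $|u_s|\le C'(1+|Z_s|)$, and $\int Z\,dW$ is a BMO martingale. Admissibility follows from the martingale property of BMO exponentials and the invariance of BMO under the associated change of measure \cite{Ka}.
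\end{proof}

\subsection{A heat equation with multiplicative white noise}

On $(0,1)$, with Dirichlet boundary conditions, consider
\[
\partial_sy=\partial_\xi^2y+b(y)+\varsigma(y)\big(u+\dot W\big),
\]
where $\dot W$ is a space-time white noise. Assume that $b,\varsigma\in C^1(\R)$ have bounded derivatives, and that $0<\inf\varsigma\le\sup\varsigma<\infty$.

Take $H=\Xi=L^2(0,1)$ and $F(x)=b(x(\cdot))$, and let $G(x)$ be multiplication by $\varsigma(x(\cdot))$. The Dirichlet eigenfunctions are uniformly bounded. Hence, for $m\in L^\infty(0,1)$, the operator $e^{sA}(m\,\cdot)$ has squared Hilbert-Schmidt norm at most
\[
2|m|_{L^2}^2\sum_{j\ge1}e^{-2\pi^2j^2s}\le Cs^{-1/2}|m|^2_{L^2}.
\]
The superposition operators of $b$ and $\varsigma$ are Lipschitz and of class $\calg^1$ on $L^2(0,1)$. So Hypothesis \ref{hypF} holds with $\gamma=1/4$, and $G$ is bounded.

Take $R(s,x,u)=u$, any running cost as above, and any bounded Borel final cost, such as the indicator of a target set. Then Theorems \ref{main}, \ref{mild} and \ref{control} apply. In particular, the gradient of $v$ is given by \eqref{Bismut} and satisfies \eqref{grad} on all of $H$.

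\end{document}
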